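\documentclass[pre,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Critical reactive coupling for the suppression of synchronization by shear diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study phase oscillators with independently distributed frequencies and shears, whose reactive and dissipative couplings are in a ratio $c$. For Lorentzian distributions a large shear diversity is known to prevent the onset of synchronization at every $c$, and this was conjectured to be general. We prove the conjecture for all regular symmetric unimodal shear distributions if $|c|<c_*\approx1.514$, and show that this constant is optimal. For shears of finite variance the conjecture is false at large $|c|$ (for Gaussian shears, above $|c|\approx2.19$): the critical coupling then tends to \emph{zero} as the diversity grows. We also extend the Lorentzian solution to all values of the order parameter. The known diversity threshold excludes every steadily rotating synchronized state if the coupling is positive, but not if it is negative.
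\end{abstract}
\maketitle

Populations of self-sustained oscillators develop a common rhythm when their interaction overcomes their differences \cite{Kur84,PRK01}. Close to a Hopf bifurcation, a standard setting for this phenomenon is the heterogeneous mean-field complex Ginzburg-Landau equation
\begin{eqnarray}
\dot A_j&=&A_j\left[1+i(\omega_j+q_j)-(1+iq_j)|A_j|^2\right]\nonumber\\
&&+\frac{K}{N}(1+ic)\sum_{k=1}^N(A_k-A_j).\nonumber
\end{eqnarray}
The natural frequencies $\omega_j$ and the shears $q_j$ are drawn independently from distributions $g(\omega)$ and $h(q)$. The coupling has a dissipative part $K$ and a reactive part $Kc$. When it is weak the phases obey \cite{Kur84}
\begin{eqnarray}
\dot\theta_j&=&\omega_j+K(q_j-c)+KR\,[(1+q_jc)\sin(\Psi-\theta_j)\nonumber\\
&&-(q_j-c)\cos(\Psi-\theta_j)],\label{model}
\end{eqnarray}
with $r=Re^{i\Psi}=N^{-1}\sum_ke^{i\theta_k}$. For identical shears this is the Sakaguchi-Kuramoto model \cite{SK86}. All our results concern Eq.~\eqref{model} in the limit $N\to\infty$.

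Montbri\'o and Paz\'o discovered that, for $c=0$, a broad enough $h(q)$ keeps incoherence stable at every $K$ \cite{MP11a}. In Ref.~\cite{MP11b} they treated $c\neq0$ with Lorentzian $g$ and $h$, of centers $\omega_0$, $q_0$ and half-widths $\delta$, $\gamma$. They found that incoherence loses stability only if
\begin{equation}
\gamma<\gamma_d=|1+q_0c|,\label{gd}
\end{equation}
and that it does so at $|K_c|=2\delta/(\gamma_d-\gamma)$, with $K_c$ of the sign of $1+q_0c$. Their nonlinear solution is restricted to $R<R_\times=(1+c^2)^{-1/2}$. For other distributions they conjectured that (i) the sign of $1+q_0c$ still selects the sign of $K$ at which synchronization occurs; (ii) $K_c$ always diverges at a finite shear diversity; and (iii) for $c\ne0$ and large diversity, incoherence is the only attractor.

Later work covered correlated $\omega$ and $q$ at $c=0$ \cite{PM11}, and gave self-consistency equations for general models that contain Eq.~\eqref{model} \cite{IMS14,VMP14}. It is also known that the Lorentzian can be an atypical distribution \cite{LCT10,OW12}, and that heterogeneity can favor synchrony in delay-coupled networks \cite{ZOKM21}. To our knowledge, however, the three conjectures and the regime $R>R_\times$ have remained open.

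Our first goal is to decide conjecture (ii). We will obtain a geometric criterion for it, from which it follows that (ii) is true below a universal value $c_*$ of $|c|$. Above $c_*$ there are distributions for which all three conjectures fail. In the second part we return to the Lorentzian case without restricting $R$, and determine whether Eq.~\eqref{gd} really bounds the existence of synchronized states.

Throughout, $q=q_0+\sigma p$, where $p$ has a fixed symmetric unimodal density $h_1$ and $\sigma$ measures the diversity. We call $h_1$ \emph{regular} if it is H\"older continuous. The distribution $g$ is arbitrary, apart from $\av{\ln(1+|\omega|)}<\infty$. Brackets denote averages.

Let $\alpha(\omega,q,t)$ be the mean of $e^{-i\theta}$ over the oscillators with given $\omega$ and $q$, so that $r^*=\av{\alpha}$. With $C=1+ic$, the Ott-Antonsen equation \cite{OA08,MP11b} is
\begin{eqnarray}
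\partial_t\alpha&=&-i[\omega+K(q-c)]\alpha\nonumber\\
&&+\tfrac K2\left[r^*C^*(1+iq)-rC(1-iq)\alpha^2\right].\label{oa}
\end{eqnarray}
We need it in two situations where it involves no assumption. The first is the linearization about incoherence. The second is a \emph{synchronized state}, by which we mean a state with $R>0$ that is stationary in a rotating frame and has each locked oscillator at its stable phase. We set $\epsilon=\sgn K$ and $\rho=|C|R$, and write $r=Re^{i\bar\Omega t}$ and $\alpha=ze^{-i\bar\Omega t}/(RC)$. Then
\begin{equation}
\epsilon(1-iq)z^2+2Mz-\epsilon\rho^2(1+iq)=0,\label{quad}
\end{equation}
where $M=\mu+i\omega/|K|+i\epsilon q$ and $\mu=-i(\bar\Omega+Kc)/|K|$. Perturbations of $z$ evolve as $e^{-|K|St}$, with $S=M+\epsilon(1-iq)z$. The relevant root is therefore
\begin{equation}
z=\frac{\epsilon\rho^2(1+iq)}{M+S},\quad S=\sqrt{M^2+\rho^2(1+q^2)},\label{z}
\end{equation}
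taken with $\re S>0$ in the half-plane $\Pi=\{\re\mu>0\}$ and by continuity on its boundary. It satisfies $|z|\le\rho$. The condition $r^*=\av\alpha$ reads $\av z=R^2C$, or
\begin{equation}
\Phi(\mu,\rho)\equiv\av{\frac{2\epsilon(1+iq)}{M+S}}=\frac{2}{C^*}.\label{sc}
\end{equation}
Roots with $\rho>0$ and $\re\mu=0$ are the synchronized states, as in Refs.~\cite{OW12,IMS14,VMP14}. At $\rho=0$, Eq.~\eqref{sc} is the dispersion relation of incoherence \cite{SM91,MP11a} for a perturbation $\alpha\propto e^{(|K|\mu+iKc)t}$. As usual, we call incoherence unstable if there is a root in $\Pi$, and stable otherwise.

The average converges absolutely in $\Pi$. Indeed, unimodality gives $|p|h_1(p)\le\frac12$, and splitting the integral at $|p|=2|\im\nu|$ yields
\begin{equation}
\av{\frac{|p|}{|\nu+ip|}}\le2+\arsinh\frac{3|\im\nu|}{\re\nu},\quad\nu\in\Pi.\label{log}
\end{equation}
This bound, with $|M+S|\ge|M|$, also justifies the limits taken below under the average.

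We will repeatedly use a continuation property: \emph{if Eq.~\eqref{sc} has a root in $\Pi$ at some $\rho_0\ge0$, then a synchronized state with $\rho>\rho_0$ exists.} To see this, note that the set of $\rho$ admitting a root in $\Pi$ is open, by Hurwitz's theorem. It is also bounded, because $|\Phi|\le2/\rho$. Its supremum $\rho_1$ thus exceeds $\rho_0$ and lies outside the set. For $\rho$ near $\rho_1$, dominated convergence shows that $\Phi$ is continuous up to $\re\mu=0$ and tends uniformly to zero as $|\mu|\to\infty$. Hence, as $\rho\to\rho_1$, the roots accumulate at a root with $\re\mu=0$. In particular, whenever incoherence is unstable there is a synchronized state.

To analyze the stability of incoherence we introduce
\begin{equation}
H(\nu)=\av{\frac1{\nu+ip}},\qquad F(\nu)=\nu H(\nu),\nonumber
\end{equation}
which depend only on the shape $h_1$. Let $\nu=(\mu+i\epsilon q_0)/\sigma$, $w=\omega/(|K|\sigma)$ and $\eta=\epsilon(1+iq_0)/\sigma$. Since $\epsilon p$ is distributed as $p$, we have $\Phi(\mu,0)=\av{(\eta+ip)/(\nu+iw+ip)}$, and the dispersion relation becomes
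\begin{eqnarray}
u(c)&=&\av{F(\nu+iw)-\eta H(\nu+iw)}_w,\label{disp}\\
u(c)&\equiv&1-\frac2{C^*}=\frac{c^2-1-2ic}{1+c^2}.\nonumber
\end{eqnarray}
The point $u(c)$ moves along the unit circle from $-1$ to $1$ as $|c|$ grows from $0$ to $\infty$. In the spirit of Penrose's criterion \cite{Pen60}, we compare it with the range $F(\Pi)$ and with its closed convex hull $\mathcal C$.

For regular $h_1$ the norm $\|H\|=\sup_\Pi|H|$ is finite. Indeed, let $|h_1(p)-h_1(p')|\le L|p-p'|^a$. Subtracting $h_1(-\im\nu)$ from $h_1(p)$ in the window $|p+\im\nu|<1$ gives $|H|\le2L/a+\pi h_1(0)+1$. Equation \eqref{disp} now has three consequences.
\begin{enumerate}
\item[(a)] \emph{If $h_1$ is regular and $u(c)\notin\mathcal C$, incoherence is stable for all $K$ and all $g$ as soon as}
\begin{equation}
\sigma>\frac{\sqrt{1+q_0^2}\;\|H\|}{\operatorname{dist}(u(c),\mathcal C)}.\label{sd}
\end{equation}
The reason is that $\av{F(\nu+iw)}_w$ belongs to $\mathcal C$, while the last term of Eq.~\eqref{disp} is at most $|\eta|\,\|H\|$ in modulus.

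\item[(b)] \emph{If $u(c)\in F(\Pi)$, then for every $g$ and $q_0$ there are $\sigma_0$ and $k_0$ such that incoherence is unstable whenever $\sigma>\sigma_0$ and $|K|>k_0/\sigma$, for both signs of $K$.} Indeed, as $\sigma$ and $|K|\sigma$ tend to infinity, the right-hand side of Eq.~\eqref{disp} converges to $F(\nu)$ locally uniformly in $\Pi$. By Hurwitz's theorem, a root of $F=u(c)$ persists.

\item[(c)] \emph{If $u(c)$ is any interior point of $\mathcal C$, there is a $g$ for which incoherence is unstable at $|K|=1/\sigma$, for all large $\sigma$.} Write $u(c)$ as a finite convex combination $\sum_kt_kF(\nu_k)$, and choose $0<x<\min_k\re\nu_k$. Let $g$ be the mixture, with weights $t_k$, of Lorentzians with centers $\im\nu_k$ and half-widths $\re\nu_k-x$. The right-hand side of Eq.~\eqref{disp} tends to $\sum_kt_kF(\nu+\nu_k-x)$. This function is not constant, and it equals $u(c)$ at $\nu=x$.
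\end{enumerate}
Thus, for regular $h_1$ and apart from borderline values of $c$, conjecture (ii) holds for all $g$ if and only if $u(c)\notin\mathcal C$. In case (b) all three conjectures fail at once. The threshold $|K_c|$ vanishes at least as fast as $1/\sigma$, synchronized states exist for both signs of $K$, and incoherence is not even stable.

Next we bound $\mathcal C$ independently of the shape. For the uniform density on $[-1,1]$ we have $F_U(\nu)=\nu\arctan(1/\nu)$. Its boundary values are
\begin{equation}
F_U(it)=t\artanh t+i\frac{\pi t}2,\qquad|t|<1,\label{curve}
\end{equation}
and real numbers $\ge1$ for $|t|>1$ and at infinity. At $\nu=\pm i$ its real part tends to $+\infty$ while its imaginary part stays bounded. Since $t\artanh t$ is convex, the closed region $\mathcal U$ to the right of the curve \eqref{curve} is convex. It is an intersection of half-planes of the form $\re F+k\im F\ge\text{const}$. The minimum principle, applied to each harmonic function $\re F_U+k\im F_U$, gives $F_U(\Pi)\subset\mathcal U$.

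By Khinchine's theorem \cite{Fel71}, every symmetric unimodal density is a mixture of uniform densities on intervals $[-\ell,\ell]$. Hence $F(\nu)=\av{F_U(\nu/\ell)}_\ell$, and convexity gives
\begin{equation}
\mathcal C\subset\mathcal U\quad\text{for every }h_1.\label{hull}
\end{equation}
The real part, the imaginary part and the modulus of Eq.~\eqref{curve} all increase with $t>0$. So the curve crosses the unit circle only at $t=\pm t_*$, where
\begin{equation}
t_*^2\left(\artanh^2t_*+\pi^2/4\right)=1,\qquad t_*\approx0.5855.\nonumber
\end{equation}
It follows that $u(c)\notin\mathcal U$ precisely when
\begin{equation}
|c|<c_*=\frac{2\,(1+t_*\artanh t_*)}{\pi t_*}\approx1.514.\label{cstar}
\end{equation}
With (a), this is our main result: \emph{for $|c|<c_*$, a large enough shear diversity makes incoherence stable at every $K$, for every regular symmetric unimodal $h$, every $q_0$ and every $g$.}

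The constant $c_*$ cannot be improved. The interior of $\mathcal U$, slit along $[1,\infty)$, is connected and contains $F_U(1)=\pi/4$. It contains no boundary value of $F_U$, and hence no boundary point of the open set $F_U(\Pi)$. It therefore lies inside $F_U(\Pi)$, so that the uniform density is in case (b) for all $|c|>c_*$. For any such $c$ the root persists when this density is convolved with a narrow Gaussian, which gives a regular counterexample.

If $q_0=0$ and $|c|<1$ there is an even simpler bound, which needs no regularity. Equation \eqref{hull} implies $\re F>0$ in $\Pi$, and $0<\re H\le\pi h_1(0)$ by the Poisson formula. The real part of Eq.~\eqref{disp} then shows that incoherence is stable for all $K$ and $g$ if
\begin{equation}
\pi h(0)\le\frac{1-c^2}{1+c^2}.\nonumber
\end{equation}
At $c=0$ this is the value $h(0)=1/\pi$ found in Ref.~\cite{MP11a}.

We can now see why Lorentzian shears are special. They have $F=\nu/(\nu+1)$, so $\mathcal C$ is the disk of diameter $[0,1]$, which $u(c)$ never reaches. In contrast, \emph{every $h_1$ with $\av{|p|}<\infty$ is in case (b) for a nonempty open set of $c$.} Otherwise the open connected set $F(\Pi)$ would avoid the unit circle. For real $x>0$ we have $F(x)=\av{x^2/(x^2+p^2)}<1$, so $\re(1-F)$ would be a positive harmonic function in $\Pi$. By its Poisson representation, $x[1-F(x)]$ would be nondecreasing. But this quantity equals $\av{xp^2/(x^2+p^2)}$, which tends to zero as $x\to\infty$ because the integrand is bounded by $|p|/2$.

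\emph{If the variance is finite, case (b) holds for all large $|c|$.} In this situation $1-F(\nu)=\av{p^2/(\nu^2+p^2)}\sim\av{p^2}/\nu^2$ as $\nu\to\infty$ in $|\arg\nu|\le\pi/3$. The point $\nu_0=(\av{p^2}C^*/2)^{1/2}$ has $|\arg\nu_0|<\pi/4$. For large $|c|$, Rouch\'e's theorem on the disk $|\nu-\nu_0|\le|\nu_0|/10$ gives a root of $1-F=2/C^*$.

For Gaussian shears the transition can be located exactly. Here $F$ is continuous on the closure of $\Pi$ and tends to $1$ at infinity. With Dawson's integral $D(x)=e^{-x^2}\int_0^xe^{t^2}dt$, its boundary values are $F(i\sqrt2x)=X+iY$, where
\begin{equation}
X=2xD(x),\qquad Y=\sqrt\pi\,xe^{-x^2}.\nonumber
\end{equation}
By symmetry we take $x>0$. Then $X'=X/x+2x(1-X)$, so $X$ increases whenever $X\le1$, and $Y$ peaks at $x=1/\sqrt2$. Before the peak,
\begin{equation}
\frac{dX}{dY}=\frac2{\sqrt\pi}\left[\int_0^xe^{t^2}dt+\frac{xe^{x^2}}{1-2x^2}\right]\nonumber
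\end{equation}
is increasing. This arc and its mirror image thus bound a convex half-strip that contains the whole curve, and hence $\mathcal C$.

Where $X^2+Y^2=1$, the derivative of $X^2+Y^2$ has the sign of $1-2x^2(1-X)$. This is positive, since comparison with $D'=1-2xD$ gives $D>x/(1+2x^2)$. The curve therefore crosses the unit circle at most once. It does so before the peak, at which $X>2/3$ and $Y^2=\pi/(2e)$. Let $c_G$ be the corresponding value of $|c|$. For $|c|<c_G$, the point $u(c)$ is outside the half-strip and (a) applies. The arcs $|c|>c_G$ contain no boundary value of $F$, and they meet $F(\Pi)$ at large $|c|$, so they lie in $F(\Pi)$ and (b) applies. The crossing is at $x\approx0.658$, which gives
\begin{equation}
c_G=(1+X)/Y\approx2.19\qquad\text{(Gaussian shears)}.\label{cG}
\end{equation}
This critical value is independent of $g$ and $q_0$.

A fully explicit example is the squared Lorentzian, $h_1=(2/\pi)(1+p^2)^{-2}$. With $m=\nu+1$, it has $H=m^{-1}+m^{-2}$ and $1-F=m^{-2}$. The range of $1-F$ is a cardioid, whose convex hull adds only points of negative real part. Since $\re(2/C^*)>0$, it suffices to test whether $\re\sqrt{C^*/2}=\frac12\sqrt{1+|C|}$ exceeds $1$. So (a) holds for $|c|<2\sqrt2$, and (b) for $|c|>2\sqrt2$.

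For Lorentzian $g$, the average over $\omega$ replaces $\mu$ by $\mu+(\delta+i\omega_0)/|K|$. Equation \eqref{disp} then becomes $2m^2=C^*[1+\eta(m+1)]$. If its root $m_+$ of larger real part has $\re m_+>1$, we obtain
\begin{equation}
|K_c|=\frac{\delta}{\sigma(\re m_+-1)}\simeq\frac{2\delta}{\sigma\left(\sqrt{1+|C|}-2\right)},\label{Kc}
\end{equation}
where the last form holds for $|c|>2\sqrt2$ and $\sigma\to\infty$. Here shear diversity \emph{promotes} synchronization.

To go beyond the linear theory we need a convenient form of $\Phi$. Let $\bm v=(v_1,v_2)$ be uniform on the unit disk. Its projections follow the semicircle law, whose Cauchy transform gives $2/(M+\sqrt{M^2+|\bm a|^2})=\av{(M+i\bm a\cdot\bm v)^{-1}}$. We choose $\bm a=\rho(1,\epsilon q)$, and denote by $\Phi_0$ the function $\Phi$ for $\omega\equiv0$. Then
\begin{equation}
\Phi_0=\av{\frac{\epsilon(1+iq)}{\mu+i\rho v_1+i\epsilon qb}}_{q,\bm v},\quad b=1+\rho v_2.\label{disk}
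\end{equation}
For Lorentzian $g$, the synchronized states are the roots of $\Phi_0=2/C^*$ with $\re\mu=\delta/|K|$.

In the example above, with $\rho<1$ and $\sigma\to\infty$, Eq.~\eqref{disk} tends to the analytic function
\begin{equation}
\av{\frac b{(\nu+b)^2}}=\frac1{m^2}+\frac{\rho^2}8\left(\frac6{m^4}-\frac4{m^3}\right)+O(\rho^4).\nonumber
\end{equation}
The root moves by $\rho^2[3/(8m_+)-1/4]+O(\rho^4)$. For $|C|>3$ we have $\re(1/m_+)=\sqrt{1+|C|}/|C|<2/3$. Hence $\re\nu=\delta/(|K|\sigma)$ decreases with $\rho$, and for large $\sigma$ the bifurcation at Eq.~\eqref{Kc} is supercritical.

In the rest of this paper both $g$ and $h$ are Lorentzian. At fixed $\bm v$, the average over $q$ in Eq.~\eqref{disk} is a residue, taken in a half-plane that depends on the sign of $b$. This gives
\begin{equation}
\Phi_0=\av{\frac{\epsilon(1+iq_0)+\gamma\sgn b}{\mu+i\rho v_1+i\epsilon q_0b+\gamma|b|}}_{\bm v},\label{exact}
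\end{equation}
which is valid for \emph{all} $R$. It also explains $R_\times$, which is the value of $R$ at which $b$ starts to take negative values. For $\rho\le1$, the average $\av z=\rho^2\Phi_0/2$ solves Eq.~\eqref{quad} with $\omega=0$ and with $iq$ replaced by $Q=\epsilon\gamma+iq_0$. In terms of $W=2/\Phi_0$,
\begin{equation}
2\epsilon\mu=W(1+Q)-\rho^2(1-Q)/W-2Q.\label{W}
\end{equation}
Setting $W=C^*$ we recover the solution of Ref.~\cite{MP11b},
\begin{equation}
2\re\mu=\epsilon(1+q_0c-\epsilon\gamma)(1-R^2).\label{old}
\end{equation}

We first show that, \emph{for $K>0$, a synchronized state of any amplitude requires}
\begin{equation}
\gamma<1+q_0c.\label{pos}
\end{equation}
For $\rho\le1$ this follows from Eq.~\eqref{old}. For $\rho>1$, the continuation property applied to $\Phi_0$ provides a root with a larger $\rho$ and $\mu=-i\Omega$ imaginary. It is enough to prove Eq.~\eqref{pos} for such a root. With $s=\sqrt{\rho^2-1}$, we have
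\begin{eqnarray}
z(q)&=&\frac{S-i(q-\Omega)}{1-iq},\nonumber\\
S^2&=&\rho^2(1+q^2)-(q-\Omega)^2\nonumber\\
&=&(1+\Omega q)^2-(\Omega^2-s^2)(1+q^2).\nonumber
\end{eqnarray}
The locked oscillators, $S\ge0$, have $|z|=\rho$ and
\begin{equation}
\re z=1+\frac{S-1-\Omega q}{1+q^2},\quad\im z=\frac{\Omega-q+qS}{1+q^2}.\label{xy}
\end{equation}
Suppose that $|\Omega|\le s$. Then $S\ge|1+\Omega q|$, so $\re z\ge1$, with strict inequality on a set of positive measure. This gives $R^2=\re\av z>1$, which contradicts $|\av z|\le\rho$. By the symmetry $(q,\Omega,c,z)\to(-q,-\Omega,-c,z^*)$, we may therefore assume $\Omega>s$.

Now $S^2$ is negative at $q=-1/s$ and $q=-1/\Omega$, and positive at $q=\Omega$. Its zeros thus satisfy
\begin{equation}
q_1<-1/s<-1/\Omega<q_2<\Omega.\nonumber
\end{equation}
The oscillators with $q_1<q<q_2$ drift, with $S=-i|S|$ and $|z|<\rho$. Consequently $R<1$, that is, $|c|>s$.

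Consider first $c>0$. Let $\tilde z(q)$ be obtained from $z(q)$ on replacing $S$ by $\tilde S=s\sqrt{q-q_1}\sqrt{q-q_2}$, with principal roots and $\im q<0$. Since $\tilde S(-i)=1-i\Omega$, the pole at $q=-i$ cancels, and $\tilde z$ is analytic and bounded. On the real axis, $\tilde S=S$ for $q>q_1$ and $\tilde S=-S$ for $q<q_1$. Therefore
\begin{equation}
\av z-\av{\tilde z}=\int_{-\infty}^{q_1}\frac{2S(1+iq)}{1+q^2}h(q)\,dq\equiv\Delta_1-i\Delta_2,\nonumber
\end{equation}
and $q_1<-1/s<-1/c$ implies $0<\Delta_1<c\Delta_2$. We write $\av{\tilde z}=x+iy$, so that $x=R^2-\Delta_1$ and $y=cR^2+\Delta_2>0$. We also define $n=\rho^2/(x^2+y^2)>1$ and $k=y-cx=\Delta_2+c\Delta_1>0$.

By the residue theorem, $\av{\tilde z}$ solves Eq.~\eqref{quad} with $iq=\gamma+iq_0$. Dividing that equation by $\av{\tilde z}$ and taking the real part gives $(n-1)(x+q_0y)=\gamma[2-(n+1)x]$. Equivalently,
\begin{equation}
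(n-1)\,y\,(1+q_0c-\gamma)=(n-1)k+\gamma B,\nonumber
\end{equation}
where $B=2c+k-n(2cx+k)$. It remains to check that $B>0$. Using $x^2+y^2\ge R^2[\rho^2+2(c\Delta_2-\Delta_1)]$ and $\rho^2=R^2(1+c^2)>1$, we find
\begin{eqnarray}
\frac{x^2+y^2}{R^2}B&\ge&(\rho^2-1-c^2)k+2c(1+c^2)\Delta_1\nonumber\\
&&+\,2(2c+k)(c\Delta_2-\Delta_1)\nonumber\\
&>&3c^2\Delta_2+(c^3-2c)\Delta_1>0.\nonumber
\end{eqnarray}
This proves Eq.~\eqref{pos} for $c>0$.

For $c<0$ we use three properties of $\im z$.
\begin{itemize}
\item For $q>q_1$ it is positive. Drifting oscillators have $\im z=(\Omega-q-|S|)/(1+q^2)>0$. For $q\ge q_2$ we have $S\le1+\Omega q$, and Eq.~\eqref{xy} gives $\re z+\Omega\im z\ge\rho^2>\re z$.
\item For $q<q_1$ we have $\re z>1$, and so $|\im z|<s$.
\item For $-q<q_1$ we have $S(q)>S(-q)>0$, and Eq.~\eqref{xy} gives $\im z(q)+\im z(-q)>0$.
\end{itemize}
For $q>0$, the function $y_-(q)=\max\{0,-\im z(-q)\}$ is therefore bounded both by $s$ and by $\im z(q)$. It follows that
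\begin{equation}
cR^2=\im\av z\ge\int_0^\infty[h(q)-h(-q)]\,y_-(q)\,dq.\nonumber
\end{equation}
This is impossible for $q_0\ge0$. For $q_0<0$ it yields $|c|R^2\le(2s/\pi)\arctan(|q_0|/\gamma)$. If Eq.~\eqref{pos} failed, we would have $|q_0|/\gamma<1/|c|$, and hence
\begin{equation}
\frac{(1+s^2)|c|}{1+c^2}<\frac{2s}\pi\chi,\qquad\chi=\arctan\frac1{|c|}.\nonumber
\end{equation}
For $s<|c|\le1$ the left-hand side exceeds $s$. For $|c|>1$ it is at least $s\sin2\chi\ge4s\chi/\pi$. Both cases are contradictory, and the proof of Eq.~\eqref{pos} is complete. Conversely, if Eq.~\eqref{pos} holds, the continuation property gives a synchronized state for every $K>K_c$.

For $K<0$, in contrast, \emph{synchronized states exist beyond $\gamma_d$}. By Eq.~\eqref{old} they all have $R>R_\times$, so the reduced equations of Ref.~\cite{MP11b} cannot detect them. We give two families.

The first family occurs for $-2<q_0c<-4/3$, a range that includes the value $q_0c=-3/2$ used in Fig.~1(b) of Ref.~\cite{MP11b}. We set $\epsilon=-1$ and $\gamma=\gamma_d\in(\frac13,1)$. Let $\tilde\Phi$ be the expression \eqref{exact} with $\sgn b$ and $|b|$ replaced by $1$ and $b$. Its denominator does not vanish near $\rho=1$ and $\mu=\mu_0\equiv ic(1-\gamma)/2$. There $\tilde\Phi$ is analytic, and $W=2/\tilde\Phi$ obeys Eq.~\eqref{W}.

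At $(\mu_0,1)$, Eq.~\eqref{W} is solved by $W=C^*$, and the corresponding $S$ has real part $\gamma>0$. This is the branch that $\tilde\Phi$ follows. Indeed, for $\rho\le1$ the zeros $\mu=-\epsilon Q\pm\rho\sqrt{Q^2-1}$ of $S^2$ lie outside $\Pi$, so the branch $S\sim\mu$ has $\re S>0$ in $\Pi$. Differentiating Eq.~\eqref{W} at this point gives
\begin{equation}
d\mu/d\tilde\Phi=-\tfrac14C^*[2\gamma+ic(1-\gamma)]\ne0.\nonumber
\end{equation}
By Eq.~\eqref{old}, the root of $\tilde\Phi=2/C^*$ stays on the imaginary axis as $\rho$ varies.

For $\rho$ slightly above $1$, the functions $\Phi_0$ and $\tilde\Phi$ differ only through the small cap $b<0$. This cap occupies a fraction $f=O[(\rho-1)^{3/2}]$ of the disk, and on it both denominators tend to $\mu$. Thus $\Phi_0-\tilde\Phi=-2\gamma f/\mu+o(f)$, uniformly near $\mu_0$. The root is displaced by $(2\gamma f/\mu_0)\,d\mu/d\tilde\Phi+o(f)$, so that
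\begin{equation}
\re\mu=\gamma f\,\frac{3\gamma-1}{1-\gamma}+o(f)>0.\label{hidden}
\end{equation}
This root remains in $\Pi$ when $\gamma$ is raised slightly above $\gamma_d$. The continuation property then gives a synchronized state for every $K<-\delta/\re\mu$, although incoherence is stable at every $K$.

The second family has $q_0=0$, so that $\gamma_d=1$. Fix any $\gamma>1$, any $K<0$, and a real $\mu_1>\delta/|K|$. The function $\Phi_0(\mu_1,\rho)$ is real and independent of $c$. It equals $(\gamma-1)/(\mu_1+\gamma)>0$ at $\rho=0$, whereas $\rho\,\Phi_0\to-2\av{(1+q^2)^{-1/2}}<0$ as $\rho\to\infty$. So it vanishes at some $\rho_0$.

Moreover, $\Phi_0(\mu,\rho_0)$ is not identically zero in $\mu$. Let $P$ be the semicircular density of $b$. The first two terms of Eq.~\eqref{exact} at large $\mu$ are proportional to the zeroth and first moments of $(\gamma-1)P(t)-(\gamma+1)P(-t)$ on $t>0$. This function changes sign at most once, because $P(-t)/P(t)$ is nonincreasing, so the two moments cannot both vanish. By the open mapping theorem, $\Phi_0=2/C^*$ has a root near $\mu_1$ for all large $|c|$. Hence, at \emph{any} $\gamma>\gamma_d$ and \emph{any} $K<0$, a strong enough reactive coupling produces a synchronized state.

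Our analysis has some limits. We have not determined the stability of the states with $R>R_\times$, nor the full boundary of their region of existence for $K<0$. The nonexistence result \eqref{pos} concerns steadily rotating states, and our statements on incoherence are linear. Conjecture (iii) is therefore refuted in case (b), but remains open in case (a).

In conclusion, the reactive coupling decides whether shear diversity can prevent the onset of synchronization. Below the optimal constant $c_*\approx1.514$ it does so for all regular symmetric unimodal shear distributions, whatever the distribution of frequencies. The critical value of $|c|$ is about $2.19$ for Gaussian shears and $2\sqrt2$ for squared Lorentzian ones. Above it, diversity drives the synchronization threshold to zero for either sign of $K$. Lorentzian shears escape this reversal because of their heavy tails. For them, the known diversity threshold is exact at all amplitudes when $K>0$, while synchronized states survive beyond it when $K<0$.

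\begin{thebibliography}{99}
\bibitem{Kur84} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{PRK01} A. Pikovsky, M. Rosenblum, and J. Kurths, \emph{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, Cambridge, 2001).
\bibitem{SK86} H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. \textbf{76}, 576 (1986).
\bibitem{MP11a} E. Montbri\'o and D. Paz\'o, Phys. Rev. Lett. \textbf{106}, 254101 (2011).
\bibitem{MP11b} E. Montbri\'o and D. Paz\'o, Phys. Rev. E \textbf{84}, 046206 (2011); arXiv:1109.4773.
\bibitem{PM11} D. Paz\'o and E. Montbri\'o, EPL \textbf{95}, 60007 (2011).
\bibitem{IMS14} D. Iatsenko, P. V. E. McClintock, and A. Stefanovska, Nat. Commun. \textbf{5}, 4118 (2014).
\bibitem{VMP14} V. Vlasov, E. E. N. Macau, and A. Pikovsky, Chaos \textbf{24}, 023120 (2014).
\bibitem{LCT10} L. F. Lafuerza, P. Colet, and R. Toral, Phys. Rev. Lett. \textbf{105}, 084101 (2010).
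\bibitem{OW12} O. E. Omel'chenko and M. Wolfrum, Phys. Rev. Lett. \textbf{109}, 164101 (2012).
\bibitem{ZOKM21} Y. Zhang, J. L. Ocampo-Espindola, I. Z. Kiss, and A. E. Motter, Proc. Natl. Acad. Sci. USA \textbf{118}, e2024299118 (2021).
\bibitem{OA08} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{SM91} S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. \textbf{63}, 613 (1991).
\bibitem{Pen60} O. Penrose, Phys. Fluids \textbf{3}, 258 (1960).
\bibitem{Fel71} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~V.9.
\end{thebibliography}

\end{document}
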